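\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\Aff{{\mathbb A}}
\newcommand\cU{{\mathcal U}}
\newcommand\LL{{\mathcal L}}
\newcommand\g{{\mathfrak g}}
\newcommand\hJ{\widehat{J}}
\newcommand\hav{\widehat{AV}}
\newcommand\wo{\mathbin{\widehat{\otimes}}}
\newcommand\dd[1]{\frac{\partial}{\partial #1}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The structure theorem for jets of vector fields]
{A short proof of the local structure theorem for jets of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Billig and Ingalls which describes the Lie algebra of jets of vector fields, and its enveloping algebra $\hav$, over an \'etale chart of a smooth variety. The isomorphism is obtained as the action of jets of vector fields on jets of functions. It preserves brackets because it is an action, and it is bijective because in coordinates it is the map that expands a jet of a function into a power series.
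\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove, with almost no computation, the structure theorem on which the local theory of $AV$-modules rests.

Let $A$ be the algebra of functions on a smooth affine variety, and let $V = \Der_K A$. An $AV$-module carries actions of $A$ and of $V$ which are related by the Leibniz rule. Examples include $D$-modules and tensor fields. Every such module is a representation of the Lie algebra $J = A \# V$, which is the space $A \otimes_K V$ with the bracket
\begin{equation}
\label{smash}
[a \# \eta, \, b \# \xi] = a\eta(b) \# \xi - b\xi(a) \# \eta + ab \# [\eta, \xi].
\end{equation}
Let $\Delta \subset A \otimes_K A$ be the ideal of the diagonal, and put $J_m = \Delta^{m+1} \otimes_A V \subset J$. Bouaziz and Rocha \cite{BR} showed that an $AV$-module which is finitely generated over $A$ is killed by some $J_m$. This leads one to the Lie algebras of jets of vector fields
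$$J^m = J/J_m, \qquad \hJ = \varprojlim_m J^m,$$
and to the associative algebra
$$\hav = A \# \cU(\hJ) / \langle a \cdot s - as \mid a \in A, \ s \in \hJ \, \rangle .$$

Write $D$ for the algebra of differential operators, and $\LL_+$ for the Lie algebra of polynomial vector fields on $\Aff^N$ with a zero at the origin. Extending results of Xue and L\"u \cite{XL} and of Billig, Ingalls and Nasr \cite{BIN} on affine space, Billig and Ingalls proved the following.

\begin{theorem}[{\cite[Theorem 1]{BI}}]
\label{main}
Let $A$ be the algebra of functions on an \'etale chart of a smooth irreducible quasi-projective variety of dimension $N$. Then
$$\hJ \cong V \ltimes (A \wo \LL_+), \qquad \hav \cong D \otimes_A \cU_A(A \wo \LL_+).$$
\end{theorem}

The proof in \cite{BI} begins with a Taylor formula in the completion of $A \otimes_K A$. Maps in both directions are then defined by explicit formulas, and four verifications show that they preserve brackets and are inverse to each other. For two of these the reader is referred to calculations in \cite{BIN}. The second isomorphism is deduced from a factorization of the enveloping algebra of a semidirect product, stated there without proof. Billig and Bouaziz \cite{BB} take the theorem from \cite{BI}. Its recent analogue for algebraic groups \cite{BI2} is again proved with a Taylor formula, followed by a computation of the brackets within and between the two summands.

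We replace these verifications with one observation: both sides of the first isomorphism act on the same ring. The semidirect product is the Lie algebra of all derivations of $A[[t_1, \ldots, t_N]]$ which preserve $A$ and the ideal $(t_1, \ldots, t_N)$. The Lie algebra $J$ acts by such derivations, since this ring is the completion of the $V$-module $A \otimes_K A$. Thus we have a homomorphism before any formula is written. To see that it becomes bijective after completion, it is enough to evaluate a derivation on $A$ and on the variables $t_i$. No bracket of Taylor series is expanded and no inverse map is constructed. The explicit formulas of \cite{BI} and the versions for jets of finite order come out of the same argument.

The geometric idea is classical. In the theory of Lie equations, Malgrange \cite{Ma} and Kumpera and Spencer \cite{KS} represent jets of vector fields on a manifold $M$ by vector fields on $M \times M$ which are tangent to the diagonal and project to the first factor; see also \cite[\S 5]{Ku}. In the setting of $AV$-modules, the automorphisms of the algebra of jets of functions are used in \cite{BB} to describe changes of charts. Our contribution is to use the diagonal action to prove Theorem \ref{main}. The lemmas that we need are elementary and essentially known, and we prove all of them. From geometry we use only two facts: for a smooth irreducible affine variety of dimension $N$ the module of differentials $\Omega^1$ is projective of rank $N$ \cite[Theorem II.8.15]{Ha}, and $df \mapsto 1 \otimes f - f \otimes 1$ identifies $\Omega^1$ with $\Delta/\Delta^2$ \cite[\S 25]{Mat}.

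Section 2 recalls \'etale charts. In Section 3 we describe the enveloping algebra of a semidirect product, which reduces the second isomorphism to the first. Section 4 identifies jets of functions with power series, and Section 5 contains the proof of Theorem \ref{main}.

\section{\'Etale charts}

The ground field $K$ is algebraically closed of characteristic $0$, and unmarked tensor products are taken over $K$. Let $U$ be a non-empty affine open subset of a smooth irreducible quasi-projective variety of dimension $N$. We write $A$ for its algebra of functions, $V = \Der_K A$, and $D$ for the algebra of operators on $A$ generated by $A$ and $V$.

\begin{definition}
The set $U$ is an \'etale chart with uniformizing parameters $x_1, \ldots, x_N$ if $A$ is algebraic over a polynomial subring $K[x_1, \ldots, x_N]$ whose partial derivatives extend to derivations $\partial_1, \ldots, \partial_N$ of $A$.
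\end{definition}

We fix such a chart for the rest of the paper, and use the multi-index notation $x^k$, $\partial^k$, $k!$, $|k|$ for $k \in \Z_{\geq 0}^N$.

\begin{lemma}
\label{chart}
(1) The elements $dx_1, \ldots, dx_N$ form an $A$-basis of $\Omega^1$.

(2) The derivations $\partial_1, \ldots, \partial_N$ commute and form an $A$-basis of $V$.

(3) The monomials $\partial^k$ form a basis of $D$ as a left $A$-module.
\end{lemma}

\begin{proof}
The $A$-linear map $\Omega^1 \to A^N$, $df \mapsto (\partial_1 f, \ldots, \partial_N f)$, sends the $dx_i$ to the standard basis. A surjection of projective modules of rank $N$ is bijective, which gives (1). The $\partial_i$ form the dual basis of $V = \Hom_A(\Omega^1, A)$, and $[\partial_i, \partial_l] = 0$ because this derivation kills $x_1, \ldots, x_N$. By (2) and the Leibniz rule, the $\partial^k$ span $D$. Given a non-trivial combination $\sum a_k \partial^k$, choose $k$ with $a_k \neq 0$ and $|k|$ minimal. The combination sends $x^k$ to $k! \, a_k \neq 0$.
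\end{proof}

\section{Rinehart enveloping algebras}

Let $G$ be a Lie algebra and an $A$-module, equipped with an $A$-linear Lie homomorphism $G \to V$, the {\it anchor}, through which it acts on $A$. One calls $(A, G)$ a {\it Rinehart pair} \cite{Ri} if $[s, as'] = s(a)s' + a[s, s']$ for $a \in A$ and $s, s' \in G$. Its strong enveloping algebra $D(A, G)$ is generated by the unital algebra $A$ and the Lie algebra $G$, subject to
\begin{equation}
\label{relations}
a \cdot s = as, \qquad s \cdot a - a \cdot s = s(a).
\end{equation}
The anchor $a \# \eta \mapsto a\eta$ of $J$ passes to $J^m$ and to $\hJ$, and by definition $\hav = D(A, \hJ)$. When the anchor is zero, $G$ is a Lie algebra over $A$, and $D(A, G)$ is its usual enveloping algebra $\cU_A(G)$.

Let us specify the multiplication on the tensor product in Theorem \ref{main}. Suppose that $R$ is an associative $A$-algebra to which $\partial_1, \ldots, \partial_N$ extend as commuting derivations. The ring of differential polynomials $R[\partial] = R \# K[\partial_1, \ldots, \partial_N]$ is obtained by adjoining to $R$ commuting elements $\partial_i$ with $[\partial_i, r] = \partial_i(r)$. The monomials $\partial^k$ are a basis of it as a left $R$-module. They are also a basis on the right, since $\partial^k r$ equals $r \partial^k$ plus terms of lower order. By Lemma \ref{chart} (3) we have $D = A[\partial]$. Hence multiplication identifies
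$$D \otimes_A R = \bigoplus_k \partial^k R = R[\partial],$$
and this is the algebra structure on $D \otimes_A R$.

\begin{lemma}
\label{envelope}
Let $\g$ be a Lie algebra over $A$ on which $V$ acts by derivations, with $(a\eta)(s) = a\,\eta(s)$ and $\eta(as) = \eta(a)s + a\,\eta(s)$ for $a \in A$, $\eta \in V$, $s \in \g$. Take the projection to $V$ as the anchor of $V \ltimes \g$. Then
$$D(A, V \ltimes \g) \cong D \otimes_A \cU_A(\g).$$
\end{lemma}

\begin{proof}
Each $\partial_i$ obeys the Leibniz rule for the products $ab$, $as$ and $[s, s']$, so it extends to a derivation of $R = \cU_A(\g)$. The extensions commute, as they do so on generators. The defining relations of $R[\partial]$ hold in $D(A, V \ltimes \g)$. Conversely, $A$ is central in $R$, so in $R[\partial]$ we have
$$[a\partial_i, r] = a\,\partial_i(r), \qquad
[a\partial_i, b\partial_l] = a\,\partial_i(b)\,\partial_l - b\,\partial_l(a)\,\partial_i
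\qquad (a, b \in A, \ r \in R).$$
Thus the natural $A$-linear map $V \ltimes \g \to R[\partial]$ is a Lie homomorphism satisfying (\ref{relations}). We get homomorphisms in both directions, and they fix the generators $A$, $\g$, $\partial_1, \ldots, \partial_N$.
\end{proof}

Bekaert, Kowalzig and Saracco \cite{BKS} prove a factorization of this kind for general semidirect products of Lie--Rinehart algebras that are projective over $A$. In our case the commuting basis of $V$ makes any such assumption on $\g$ unnecessary.

\section{Jets}

Put $B = A \otimes A$, and regard $A$ as the subalgebra $A \otimes 1$. Let $\mu: B \to A$ be the multiplication map, so that $\Delta = \ker \mu$, and set
$$u_i = 1 \otimes x_i - x_i \otimes 1 \in \Delta.$$
Let $I$ be the ideal $(t_1, \ldots, t_N)$ of $A[[t]] = A[[t_1, \ldots, t_N]]$. The following description of jets of functions is standard (cf.\ \cite[\S 16.11]{EGA}, \cite[Section 4]{BI}).

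\begin{lemma}
\label{jets}
For every $m \geq 0$, the homomorphism of $A$-algebras
$$A[[t]]/I^{m+1} \to B/\Delta^{m+1}, \qquad t_i \mapsto u_i,$$
is bijective.
\end{lemma}

\begin{proof}
By Lemma \ref{chart} (1), the $u_i$ span $\Delta/\Delta^2 \cong \Omega^1$ over $A$. Hence the monomials $u^k$ with $|k| = n$ span $\Delta^n/\Delta^{n+1}$ for each $n \geq 0$, and the map is surjective.

The derivation $1 \otimes \partial_i$ of $B$ is $A$-linear, sends $u_l$ to $\delta_{il}$, and maps $\Delta^{n+1}$ into $\Delta^n$. Therefore, for $|k| \leq m$, the map $\frac{1}{k!}\, \mu \circ (1 \otimes \partial^k)$ vanishes on $\Delta^{m+1}$, and for $p \in A[t]$ it sends $p(u)$ to the coefficient of $t^k$ in $p$. This proves injectivity.
\end{proof}

We may now identify $\varprojlim B/\Delta^{m+1}$ with $A[[t]]$. Let $j: B \to A[[t]]$ be the completion map. Then $j(u_i) = t_i$, and the constant term of $j(b)$ is $\mu(b)$. The proof above also tells us the other coefficients:
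\begin{equation}
\label{coeff}
j(g \otimes f) = \sum_k \frac{1}{k!}\, g\, \partial^k(f)\, t^k .
\end{equation}

\section{Completion of $AV$}

We write $\LL_+$ in the variables $t_1, \ldots, t_N$, and let $\LL_{\geq m}$ be the span of the vector fields $t^k \dd{t_i}$ with $|k| \geq m+1$. The completed tensor product in Theorem \ref{main} is
$$\g = A \wo \LL_+ = \varprojlim_m A \otimes (\LL_+/\LL_{\geq m}) = \bigoplus_{i=1}^N I \dd{t_i}.$$
The Lie algebra $V$ acts on $A[[t]]$ and on $\g$ by differentiating the coefficients.

\begin{lemma}
\label{derivations}
The Lie algebra of all $K$-linear derivations of $A[[t]]$ which preserve $A$ and $I$ is $V \ltimes \g$.
\end{lemma}

\begin{proof}
Elements of $V$ and of $\g$ are such derivations, and $[\eta, h \dd{t_i}] = \eta(h) \dd{t_i}$ because $\eta \in V$ commutes with $\dd{t_i}$. A derivation $\theta$ preserving $A$ and $I$ preserves every power of $I$, so it is determined by its values on $A$ and on the $t_i$. Hence
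\begin{equation}
\label{split}
\theta = \theta|_A + \sum_{i=1}^N \theta(t_i) \dd{t_i} \ \in \ V \oplus \g.
\end{equation}
The sum is direct since $\g$ kills $A$.
\end{proof}

\begin{theorem}
\label{isojet}
The action of $J$ on jets of functions induces isomorphisms of Lie algebras
$$\hJ \cong V \ltimes (A \wo \LL_+), \qquad
J^m \cong V \ltimes \left( A \otimes (\LL_+/\LL_{\geq m}) \right) \quad (m \geq 0),$$
which are $A$-linear and respect the anchors.
\end{theorem}

\begin{proof}
The Lie algebra $V$ acts on $B$ by the derivations $\widetilde\eta = \eta \otimes 1 + 1 \otimes \eta$. Let $a \# \eta$ act as $a\widetilde\eta$. This is an action of $J$: since $\widetilde\eta|_A = \eta$, formula (\ref{smash}) is the usual rule for the commutator of the derivations $a\widetilde\eta$ and $b\widetilde\xi$. The action preserves $A$, and it preserves $\Delta$ because $\mu \circ \widetilde\eta = \eta \circ \mu$. It therefore passes to each $B/\Delta^{m+1}$ and to the limit $A[[t]]$, where it preserves $A$ and the kernel $I$ of the projection to $B/\Delta$. By Lemma \ref{derivations}, we obtain an $A$-linear homomorphism of Lie algebras
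$$\varphi: J \to V \ltimes \g.$$

The $B$-module $J = A \otimes V$ is free with basis $e_i = 1 \# \partial_i$. The element $(g \otimes f) e_i = g \# f\partial_i$ acts on $A$ by its anchor $gf\partial_i$, and sends $u_l$ to $\delta_{il}\,(g \otimes f - gf \otimes 1)$. So (\ref{split}) gives
\begin{equation}
\label{phi}
\varphi(b\, e_i) = \mu(b)\, \partial_i + \big( j(b) - \mu(b) \big) \dd{t_i}, \qquad b \in B.
\end{equation}
Identify $V \oplus \g = A^N \oplus I^N$ with $A[[t]]^N$ by means of $A[[t]] = A \oplus I$. Then (\ref{phi}) says that $\varphi: B^N \to A[[t]]^N$ is the map $j$ in each component. By Lemma \ref{jets}, it induces bijections
$$J^m = (B/\Delta^{m+1})^N \ \longrightarrow \ (A[[t]]/I^{m+1})^N
= V \ltimes \left( A \otimes (\LL_+/\LL_{\geq m}) \right).$$
Their inverse limit is the required isomorphism for $\hJ$.
\end{proof}

\begin{corollary}
\label{iso}
There are isomorphisms of associative algebras
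$$\hav \cong D \otimes_A \cU_A(A \wo \LL_+), \qquad
D(A, J^m) \cong D \otimes_K \cU(\LL_+/\LL_{\geq m}).$$
\end{corollary}

\begin{proof}
Combine Theorem \ref{isojet} with Lemma \ref{envelope}. For the second isomorphism put $L = \LL_+/\LL_{\geq m}$. The $\partial_i$ act only on the first factor of $R = \cU_A(A \otimes L) = A \otimes \cU(L)$, so $R[\partial] = D \otimes \cU(L)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
\normalfont
Our isomorphism is the one given in \cite[Section 5]{BI}. Indeed, substituting (\ref{coeff}) into (\ref{phi}) yields
$$\varphi(g \# f\partial_i) = gf\partial_i + \sum_{k \neq 0} \frac{1}{k!}\, g\, \partial^k(f)\, t^k \dd{t_i}.$$
Taking $b = g u^k$ in (\ref{phi}), we see that the inverse sends $g\partial_i$ to $g \# \partial_i$, and $g t^k \dd{t_i}$ to $g u^k e_i$ for $k \neq 0$. The statement about $J^m$ is printed in \cite{BI} with $\LL_{>m}$, while its proof there uses $\LL_{\geq m}$. The case $J^0 = V$ confirms that the latter is meant.
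\end{remark}

\end{document}
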